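# Three corners make half a hexagon: a short proof of the honeycomb theorem for squared perimeter in normed planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lángi and Wang proved that in any normed plane a hexagonal tiling minimizes the average squared perimeter among normal convex tilings with unit-area cells. We give a short, self-contained proof. It uses neither of Dowker's two theorems, nor Euler's formula, and it never counts the sides of a cell. These tools are replaced by one elementary inequality at each vertex of the tiling.

## 1. Introduction

Fix a norm $\|\cdot\|$ on $\mathbb R^2$. We write $|X|$ for the area of a set $X$, and $L(C)$ for the perimeter of a polygon $C$ in this norm. Discs and angles are Euclidean.

A tiling of the plane by compact convex cells is *normal* if every cell contains a disc of one fixed positive radius and lies in a disc of another fixed radius. Each cell is then a polygon, cut out by the lines separating it from its finitely many neighbours. The tiling need not be edge-to-edge. We write $\mathcal T(R)$ for the set of cells of a tiling $\mathcal T$ contained in the disc of radius $R$ about the origin $o$. As in [6], a parallelogram counts as a degenerate hexagon; for the $\ell_1$-norm the optimal cell is a square.

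**Theorem 1 (Lángi and Wang).** *For every norm there is a centrally symmetric convex hexagon $H$ such that every normal convex tiling $\mathcal T$ satisfies*
$$
\liminf_{R\to\infty}\ \frac1{\#\mathcal T(R)}\sum_{C\in\mathcal T(R)}\frac{L(C)^2}{|C|}\ \ge\ \frac{L(H)^2}{|H|}.
$$

The tiling by translates of a unit-area dilate of $H$ attains equality. So for unit-area cells this is the main theorem of [6] (Theorem 1.4 there): a hexagonal tiling minimizes the average squared perimeter. For arbitrary areas it is their Theorem 5.2, on a problem of Steinhaus.

**Previous results.** In the Euclidean plane the regular hexagonal tiling minimizes even the average perimeter. This is due to L. Fejes Tóth for convex cells (see [4]) and to Hales [5] in general. Recent papers treat related problems for the tropical norm [8] and the $\ell_1$-norm [7].

For a general norm, the only proof of Theorem 1 known to me is that of [6]. It combines the following four ingredients by Jensen's inequality:

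1. Chakerian's isoperimetric inequality for polygons [2], with its equality case.
2. Dowker's theorem [3] that the least area of an $n$-gon circumscribed about a convex disc is convex in $n$.
3. Dowker's theorem [3] that a centrally symmetric disc has a centrally symmetric circumscribed hexagon of least area.
4. The bound six on the average number of sides of a cell, derived from Euler's formula and a bound on the number of neighbours.

**What is new.** The contribution is a proof in which ingredients 2, 3 and 4 do not occur. Ingredient 1 is needed only as an inequality, and we prove it in a few lines. We assume nothing beyond elementary convexity and calculus.

The idea is as follows. The isoperimetric ratio of a cell $C$ is at least four times the area of the polygon $C^*$ with the same side directions that is circumscribed about a fixed symmetric disc $K$. This area is a sum of contributions from the corners of $C$. When three cells meet at a vertex, the three corresponding corners of their polygons $C^*$ are *alternate corners of one centrally symmetric hexagon circumscribed about $K$*. Together they contribute half of its area. So if we sum by vertices instead of by cells, centrally symmetric hexagons appear by themselves, whatever the shapes of the cells.

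Lemma 2 adapts E. Schmidt's proof of the isoperimetric inequality [9]. Cutting a circumscribed polygon into caps is as in Dowker [3]. The bookkeeping by angles is in the spirit of the Delaunay-triangle proofs of Thue's circle-packing theorem. To my knowledge, the vertex inequality (Lemma 4) is new.

Section 2 contains the whole proof. For completeness, Section 3 also recovers the conditional result of [6] for other powers of the perimeter. We do not settle the question, raised in [6], whether the first power works for every norm.

## 2. Proof of Theorem 1

### The hexagon

For $\theta\in\mathbb R$ put
$$
e_\theta=(\cos\theta,\sin\theta),\qquad D_\theta=\{x:\det(x,e_\theta)\le\|e_\theta\|\},\qquad K=\bigcap_\theta D_\theta .
$$
Thus $K=-K$ is the dual unit ball turned through a right angle, which is Busemann's isoperimetrix [1]. By duality, the boundary line of each half-plane $D_\theta$ touches $K$.

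All polygons are oriented counterclockwise. If the sides of a convex polygon $C$ have directions $\theta_1,\dots,\theta_n$, set
$$
C^*=D_{\theta_1}\cap\dots\cap D_{\theta_n}.
$$

Let $H$ have least area among the $o$-symmetric convex polygons with at most six sides that contain $K$. It exists by compactness: $K$ contains a disc about $o$, so a bound on the area bounds the vertices.

Every side of $H$ touches $K$, since otherwise we could push it and the opposite side inwards. A side with vector $v$ therefore lies on the line $\det(x,v)=\|v\|$, and spans with $o$ a triangle of area $\|v\|/2$. Hence $L(H)=2|H|$, and
$$
L(H)^2/|H|=4|H|. \tag{1}
$$

### One cell

**Lemma 2 (Chakerian's inequality).** *Every convex polygon $C$ satisfies $L(C)^2/|C|\ge4|C^*|$.*

*Proof.* Choose $r>0$ and translate $C$ so that $C$ and $rC^*$ have the same projection to the horizontal axis. For $p=(x,y)$ on the upper (lower) boundary of $C$, let $q=(x,z)$ be the point with the same abscissa on the upper (lower) boundary of $rC^*$. On a vertical side of $C$, either choice will do.

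As $p$ runs round $\partial C$, we have $\oint x\,dy=|C|$ and $-\oint z\,dx=r^2|C^*|$. Since $q\in rC^*$, we also have $\det(q,v)\le r\|v\|$ for every side vector $v$ of $C$. Therefore
$$
2r\sqrt{|C|\,|C^*|}\ \le\ |C|+r^2|C^*|\ =\ \oint\det(q,dp)\ \le\ rL(C).\qquad\square
$$

### Caps

Call an interval $[s,t]$ *short* if $0\le t-s<\pi$. Its *cap* is the region enclosed between $K$ and the boundary lines of $D_s$ and $D_t$.

To be precise, for $x\notin K$ let $S(x)=\{e_\theta:x\notin D_\theta\}$. This is a nonempty connected arc, because $\{v:\det(x,v)>\|v\|\}$ is a convex cone not containing $o$. Define
$$
\operatorname{cap}(s,t)=\bigl\{x\notin K:\ S(x)\subset\{e_\theta:s<\theta<t\}\bigr\}.
$$
The cap is empty if $s=t$, and otherwise lies in the parallelogram $D_s\cap D_t\cap D_{s+\pi}\cap D_{t+\pi}$. Put
$$
f(s,t)=|\operatorname{cap}(s,t)|-\frac{t-s}{2\pi}\bigl(|H|-|K|\bigr).
$$

**Lemma 3.** *Assume that all intervals to which $f$ is applied are short.*

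*(a) We have $f(s+\pi,t+\pi)=f(s,t)$, and $f(s,u)\ge f(s,t)+f(t,u)$ for $s\le t\le u$.*

*(b) If $\theta_0\le\theta_1\le\dots\le\theta_n=\theta_0+2\pi$ and $P=\bigcap_i D_{\theta_i}$, then*
$$
\sum_{i=1}^n f(\theta_{i-1},\theta_i)=|P|-|H|.
$$

*(c) If an interval of length $\pi$ is cut into two or three short intervals, then their $f$-values have nonnegative sum.*

*Proof.* (a) We have $\operatorname{cap}(s+\pi,t+\pi)=-\operatorname{cap}(s,t)$. Also, $\operatorname{cap}(s,t)$ and $\operatorname{cap}(t,u)$ are disjoint subsets of $\operatorname{cap}(s,u)$.

(b) A point $x\notin K$ lies in $P$ exactly when the arc $S(x)$ contains no $e_{\theta_i}$, that is, when it lies between two consecutive ones. So the $n$ caps partition $P\setminus K$, and the sum is $(|P|-|K|)-(|H|-|K|)$.

(c) Apply (b) to these intervals followed by their translates by $\pi$. The resulting polygon $P$ is $o$-symmetric, contains $K$ and has at most six sides. Twice our sum is therefore $|P|-|H|\ge0$. $\square$

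### One vertex

A *sector* is the region swept out by a ray turning from direction $a$ to direction $b$, where $a<b\le a+\pi$. Give it the *weight*
$$
w(a,b)=f(b,a+\pi).
$$
In particular, a half-plane has weight $0$.

At a corner of a convex polygon where the side direction turns from $s$ to $t$, the polygon occupies the sector from $t$ to $s+\pi$. The weight of this corner is $f(s+\pi,t+\pi)=f(s,t)$. By Lemma 3(b),
$$
\text{the corners of a convex polygon } C \text{ have total weight } |C^*|-|H|. \tag{2}
$$
Caps have nonnegative area, and the turning angles $t-s$ add up to $2\pi$. Hence
$$
\text{any set of corners of } C \text{ has total weight at least } -(|H|-|K|). \tag{3}
$$

**Lemma 4 (vertex inequality).** *If $d$ sectors with a common apex tile the plane, then their total weight is nonnegative.*

*Proof.* If $d=2$, both sectors are half-planes and the total weight is $0$.

If $d=3$, let the rays have directions $a<b<c<a+2\pi$. No sector has angle greater than $\pi$, so
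$$
b\ \le\ a+\pi\ \le\ c\ \le\ b+\pi .
$$
By periodicity, the three weights are $f(b,a+\pi)$, $f(a+\pi,c)$ and $f(c,b+\pi)$. Their sum is nonnegative by Lemma 3(c).

If $d\ge4$, then the first two sectors or the next two have total angle at most $\pi$. Let the rays of that pair have directions $a<b<c\le a+\pi$. By Lemma 3(a) and (c),
$$
\begin{aligned}
w(a,b)+w(b,c)&=f(b,a+\pi)+f(c,b+\pi)\\
&\ge f(c,a+\pi)+\bigl[f(b,c)+f(c,b+\pi)\bigr]\ \ge\ w(a,c).
\end{aligned}
$$
So merging the two sectors does not increase the total weight, and induction on $d$ finishes the proof. $\square$

### Summation

Take $N$ convex polygons with disjoint interiors and union $U$. Call a polygon *outer* if it has a vertex on $\partial U$, and let $B$ be the number of outer polygons.

Add up the weights of all corners, grouped by apex. At an apex in the interior of $U$, the corners fill the full angle, possibly together with a half-plane of weight $0$. They contribute at least $0$ by Lemma 4. All other corners belong to outer polygons, so by (3) they contribute at least $-B(|H|-|K|)$. Lemma 2 and (2) now give
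$$
\frac14\sum_C\frac{L(C)^2}{|C|}\ \ge\ \sum_C|C^*|\ \ge\ N|H|-B\bigl(|H|-|K|\bigr). \tag{4}
$$

Apply this to $\mathcal T(R)$. By normality, the cells have diameters at most some $\delta$, and areas between two positive constants. The union $U$ contains the disc of radius $R-\delta$, so $N$ is at least a positive constant times $R^2$ for large $R$. The outer cells lie in the annulus with radii $R-2\delta$ and $R$, so $B=O(R)$. Thus $B/N\to0$. Dividing (4) by $N$ and using (1) proves Theorem 1. $\blacksquare$

## 3. Complement: the conditional result for other powers

This section is not needed for Theorem 1. Let $A(n)$ be the infimum of the areas of convex polygons with at most $n$ sides that contain $K$. Let $\varphi(t)=t^\alpha$ if $\alpha>0$ and $\varphi(t)=\log t$ if $\alpha=0$. Put $g(n)=\varphi(A(n))$.

**Theorem 5 ([6, Theorem 1.9]).** *Suppose that $K$ has the weak $\alpha$-Dowker property:*
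$$
(n-6)\,g(m)+(6-m)\,g(n)\ge(n-m)\,g(6)\qquad\text{for all }3\le m<6<n .
$$
*Then every normal convex tiling satisfies*
$$
\liminf_{R\to\infty}\ \frac1{\#\mathcal T(R)}\sum_{C\in\mathcal T(R)}\varphi\!\left(\frac{L(C)^2}{4|C|}\right)\ \ge\ \varphi(|H|).
$$

By (1), for unit-area cells this says that the same hexagonal tiling minimizes the average of $L^{2\alpha}$, or of $\log L$ when $\alpha=0$. Here the hypothesis itself concerns numbers of sides, so we do count them, following the outline of [6].

*Proof.* **Step 1: $A(6)=|H|$.** This is a form of Dowker's exchange argument [3]. Clearly $A(6)\le|H|$. Let $P\supset K$ be a convex polygon with at most six sides, so that $P^*\subset P$. List its side directions, with repetitions if necessary, as a nondecreasing sequence satisfying $\theta_{i+6}=\theta_i+2\pi$. The sequence $\theta_i'=\theta_{i+3}-\pi$ defines the polygon $-P^*$.

The sequences $\min(\theta_i,\theta_i')$ and $\max(\theta_i,\theta_i')$ are nondecreasing and have gaps less than $\pi$. Each increases by $\pi$ when $i$ increases by $3$. So they define two $o$-symmetric hexagons containing $K$.

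For each $i$, either the $i$th caps of these hexagons are the $i$th caps of $P^*$ and $-P^*$, or two nested caps
$$
\operatorname{cap}(s,t)\supset\operatorname{cap}(s',t'),\qquad s\le s'\le t'\le t,
$$
have been replaced by $\operatorname{cap}(s,t')$ and $\operatorname{cap}(s',t)$. The new caps lie in $\operatorname{cap}(s,t)$ and intersect in $\operatorname{cap}(s',t')$, so the total area has not increased. Hence $2|H|\le2|P^*|\le2|P|$.

**Step 2: a supporting line.** Put
$$
\mu=\min_{m\in\{3,4,5\}}\frac{g(m)-g(6)}{6-m}\ \ge\ 0 .
$$
Then $g(n)\ge g(6)+\mu(6-n)$ for all $n\ge3$. For $n\le6$ this follows from the definition of $\mu$. For $n>6$ it is the hypothesis, applied to the minimizing $m$.

**Step 3: counting.** Use $U$, $N$ and $B$ for $\mathcal T(R)$ as before, and call the cells that are not outer *inner*. Give a corner with turning angle $\varepsilon\in(0,\pi)$ the charge $3\varepsilon/\pi-1$. A cell $C$ with $n(C)$ sides has total charge $6-n(C)$, and any set of its corners has charge at most $6$.

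Suppose $d\ge1$ corners have their apex at an interior point of $U$. Either their interior angles add up to $2\pi$ and $d\ge3$, or they add up to $\pi$ and $d\ge2$. Their total charge is $2d-6$ or $2d-3$ respectively, so it is nonnegative. Summing over these points gives
$$
\sum_{C\text{ inner}}\bigl(6-n(C)\bigr)\ \ge\ -6B .
$$

We have $|C^*|\ge A(n(C))\ge|K|$ for every cell. Lemma 2 and the three steps therefore yield
$$
\sum_{C\in\mathcal T(R)}\varphi\!\left(\frac{L(C)^2}{4|C|}\right)\ \ge\ (N-B)\,\varphi(|H|)-6\mu B+B\,\varphi(|K|).
$$
Divide by $N$ and use $B/N\to0$. $\square$
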